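# Simultaneous Representation of Unit Interval Graphs in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simultaneous representation of several graphs uses the same geometric object for a vertex in every graph that contains it. In the *sunflower case* any two of the graphs intersect in the same subgraph. For this case, simultaneous interval graphs and simultaneous proper interval graphs can be recognized in linear time. For *unit* interval graphs the best known bound is $O(|V|\cdot|E|)$, where $(V,E)$ is the union of the graphs. It is due to Rutter, Strash, Stumpf and Vollmer, who asked whether linear time is possible. We give a deterministic $O(|V|+|E|)$-time algorithm for any number of graphs, which also constructs a representation. The bound is optimal, and it counts the shared subgraph only once. The algorithm rests on the fact that a single breadth-first search determines positions for the shared vertices that can be used whenever any representation exists.

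## 1 Introduction

A graph is a *unit interval graph* if its vertices can be mapped to closed intervals of length one so that two vertices are adjacent exactly when their intervals meet. Such a representation can be found in linear time [5].

Often several overlapping graphs have to be represented together, for example alternative schedules that have some events in common. Jampani and Lubiw [10] formalized this as the *simultaneous representation problem*. Given $G_1,\dots,G_k$, it asks for representations that agree on all common vertices. The problem is closely related to extending a partial representation [3, 11]. If $k$ is part of the input, it is NP-complete for interval graphs [4] and for proper and unit interval graphs [14]. Most algorithms therefore concern the *sunflower case*, in which all pairs of graphs have the same intersection.

For two interval graphs, Jampani and Lubiw [9] gave a polynomial algorithm, and Bläsius and Rutter [3] a linear one. Rutter and Stumpf [15] solved the sunflower case for any number of interval graphs in time linear in the sum of their sizes. Rutter, Strash, Stumpf and Vollmer [14] had earlier obtained the same bound for proper interval graphs.

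Proper and unit interval graphs form the same class [13], but their simultaneous versions differ, because unit lengths let one graph impose distances on another. The algorithm of [14] for the unit case takes $O(|V|\cdot|E|)$ time, where $(V,E)$ is the union of the graphs. It describes the possible vertex orders by a set of reversals, characterizes the realizable orders by the absence of conflicts between paths and independent sets, and selects the reversals with a 2-SAT formula of quadratic size. Linear time is posed there as an open problem, and we know of no later improvement. The special case in which each graph has one non-shared vertex is that of probe proper interval graphs, which Nussbaum [12] recognizes in linear time.

**Our Results.** We recognize sunflower unit interval graphs, and construct a representation, in $O(|V|+|E|)$ time for arbitrary $k$ (Theorem 13). The algorithm is deterministic and runs on a word RAM. The bound is stronger than linearity in the sum of the sizes of the $G_i$, since that sum counts the shared graph $k$ times.

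We keep the reversals and conflicts of [14], and reprove what we need about them. There are three new ingredients.

1. We replace the $G_i$ by induced subgraphs of total size $O(|V|+|E|)$.
2. We show that the shared vertices can be placed in advance, so that the distance between any two of them, rounded up, is their distance in the union graph. For a single unit interval graph, placements of this kind go back to the breadth-first construction of Corneil et al. [5] and to work on distance labels [8, 16]. Our union graph need not be an interval graph, and the placement has to extend to every $G_i$.
3. We solve the 2-SAT instance without listing its clauses. We use the method of Even, Itai and Shamir [7], together with a data structure that propagates values in linear total time.

**Organization.** Section 2 fixes notation. Section 3 computes the subgraphs and describes their possible orders. Section 4 gives the placement and the recognition algorithm. The lemma marked with $\star$ is proved in the appendix.

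## 2 Preliminaries

### 2.1 Unit Interval Graphs and Orderings

We identify a unit interval with its left endpoint. Thus a *representation* of a graph maps its vertices to real numbers so that two vertices are adjacent if and only if their positions differ by at most 1. Two vertices are *twins* if they have the same closed neighborhood. A *fine enumeration* is a linear order of the vertices with the following property.

> **(F)** If $u\le u'<v'\le v$ and $uv$ is an edge, then $u'v'$ is an edge.

**Proposition 1** ([5, 6, 13]). *Let $H$ be a unit interval graph.*

1. *Sorting the vertices by their positions in a representation gives a fine enumeration.*
2. *In a fine enumeration each class of twins is consecutive, and permuting twins preserves (F). If $H$ is connected, the order of the classes is unique up to reversal.*
3. *A fine enumeration, and a representation whose positions have denominator $|V(H)|$, can be computed in linear time.*

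Suppose we have at most $n$ positions. Replace each fractional part by $j/n$, where $j$ is the number of distinct smaller fractional parts. This preserves every comparison between a difference of positions and an integer. Hence positions can always be moved to $\frac1n\mathbb Z$.

Following [14], a *chain* in a fine enumeration is an increasing sequence of vertices that forms a path. A *bar* is an increasing sequence of pairwise non-adjacent vertices. A sequence of $l+1$ vertices has $l$ *steps*.

### 2.2 Simultaneous Graphs

The input is a graph $G=(V,E)$ with $n$ vertices and $m$ edges, together with a partition $V=S\cup P_1\cup\dots\cup P_k$ such that no edge joins two different sets $P_i$. Vertices of $S$ are *shared* and the others are *private*. We put $G_i=G[S\cup P_i]$. A *simultaneous representation* is a map $V\to\mathbb R$ that represents every $G_i$. If the $G_i$ are given separately, we check that the shared graph is induced in each of them and convert the input while reading it. We write $d$ for the distance in $G$.

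*Linear* means $O(n+m)$, and machine words have $\Theta(\log n)$ bits. We sort by radix sort, treating the lists for all $i$ together.

The components of $G$ can be handled separately, and Proposition 1 handles those without shared vertices. Shared vertices that are twins in $G$ can be given the same position, so we keep only one of each class. We may thus assume that **$G$ is connected, $S\neq\emptyset$, and no two shared vertices are twins in $G$**. Then shared vertices have distinct positions in every simultaneous representation.

A proposed representation can be checked in linear time. We first check that the ends of each edge are at distance at most 1. After sorting, we count the pairs at distance at most 1 within $S$, between $S$ and $V\setminus S$, and within each $P_i$. The total must be $m$.

It therefore suffices to find a representation when one exists. We reject if a step cannot be carried out, if the time bound is exceeded, or if the final check fails. **From now on $x$ denotes a fixed simultaneous representation, unknown to the algorithm.** A shared vertex lies in a common graph with every other vertex, which gives the following.

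**Observation 2.** *Let $s\in S$. A path in $G$ from a position at most $x(s)$ to a position greater than $x(s)$ has consecutive vertices $w,w'$ with $x(w)\le x(s)<x(w')$. Both belong to $N[s]$.*

## 3 Combinatorial Description of Simultaneous Representations

### 3.1 Ordering the Shared Vertices

A *block* is a class of twins of $G[S]$. Let $K_1,\dots,K_c$ be the components of $G[S]$, from left to right in $x$. A component that consists of one block, that is, a clique, is an *island*. In every other component the first and last blocks are non-adjacent, by (F). A private vertex *splits* a block if it is adjacent to some but not all of its vertices.

**Lemma 3.** *In linear time we can compute the order of the blocks in $x$, after possibly reflecting $x$, and the order within each block up to reversal.*

*Proof.* Let $s,u,v$ be shared with $x(s)\le x(u)<x(v)$ and $uv\notin E$. Apply Observation 2 to $u$ and a shortest path from $s$ to $v$. Then $w'\neq v$, so $d(s,u)\le d(s,w')<d(s,v)$. The mirrored statement holds as well.

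By Proposition 1 we know the order of the blocks of each component up to reversal. This suffices if $c=1$. Otherwise take any shared vertex, and let $s$ be a shared vertex farthest from it. By the inequality above, $s$ lies in $K_1$ or $K_c$, and we may assume $s\in K_1$. The distances from $s$ determine the order of $K_2,\dots,K_c$. They also determine which extreme block of each of these components comes first. The distances from a vertex of $K_c$ do the same for $K_1$.

Now consider a block $B$. Its positions differ by at most 1, so the neighbors in $B$ of a splitting vertex form a proper prefix or a proper suffix of $B$. Two such sets are of the same kind if and only if they are nested. By comparing all of them with one marked set, we separate the two kinds in time linear in their total size.

For each $s\in B$, take the number of suffixes containing $s$ minus the number of prefixes containing $s$. This number increases strictly along $B$, because shared vertices are not twins in $G$. Exchanging the two kinds reverses the resulting order. ∎

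In particular we know the two *ends* of each block, which coincide if the block has one vertex. Choosing a direction for every block gives a linear order $\prec$ on $S$.

### 3.2 Sparse Subgraphs

Call a private vertex *attached* if it has a shared neighbor. The shared neighbors of an attached vertex $p$ are consecutive in $x$. Let $F$ and $L$ be the first and last blocks that contain one of them. The set $R(p)$ consists of the following vertices, as far as they exist:

- the ends of $F$, of $L$, of the block before $F$, and of the block after $L$;
- each pair of consecutive vertices of a block of which exactly one is adjacent to $p$;
- the ends of the last block of the component before that of $F$, and of the first block of the component after that of $L$.

There are at most two pairs of the second kind, so $|R(p)|\le16$. The set does not depend on the directions of the blocks, and it contains both ends of every block that it meets. Define

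$$R_i=\bigcup_{p\in P_i\text{ attached}}R(p),\qquad H_i=G[P_i\cup R_i].$$

**Lemma 4.** *The graphs $H_1,\dots,H_k$ have linear total size and can be computed in linear time.*

*Proof.* Each $R(p)$ is found in $O(\deg p)$ time, so only the edges inside $R_i$ need attention. Let $\delta(s)$ be the number of neighbors of $s$ in $P_i$. Let $s,s'\in R_i$ be adjacent, and let $J$ be the interval of $S$ from $s$ to $s'$ in the order of $x$.

A vertex $p\in P_i$ with a neighbor in $J$ is adjacent to $s$ or $s'$. Such vertices contribute at most $16(\delta(s)+\delta(s'))$ elements to $R_i$. If $p$ has no neighbor in $J$, then every vertex of $R(p)$ in the interior of $J$ is an end of one of the first two or last two blocks that meet $J$. Hence $|R_i\cap J|=O(1+\delta(s)+\delta(s'))$.

Charge the edge $ss'$ to an endpoint with the larger value of $\delta$. Each $s$ is charged $O(1+\delta(s))$ times, which gives the size bound. To list the edges, sort $R_i$ by blocks and scan forward from each vertex to its first non-neighbor. Adjacency is tested in constant time by storing, for each block, the last block adjacent to it. ∎

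**Lemma 5.** *Choose directions for the blocks so that the shared neighbors of each private vertex are consecutive in $\prec$. Let $y$ be a representation of $G[S]$ that increases along $\prec$. Let $x'$ be a representation of $H_i$ that agrees with $y$ on $R_i$. Then $y$ and $x'$ together represent $G_i$.*

*Proof.* Let $q\in P_i$ be attached, with first and last shared neighbors $a$ and $b$. The set $R(q)$ contains $a$, $b$, the predecessor $a^-$ of $a$ and the successor $b^+$ of $b$, where these exist. The position $x'(q)$ is correct with respect to these four vertices. Since $y$ is increasing, it is correct with respect to all of $S$.

If $p\in P_i$ is not attached, take a path $p=p_0,\dots,p_r,q$ in $G[P_i]$ on which only $q$ is attached, and define $a,b,a^-,b^+$ for $q$. The position $x'(p_r)$ is at distance more than 1 from both $y(a)$ and $y(b)$, and $y(b)-y(a)\le2$. By symmetry we may assume $x'(p_r)>y(b)+1$.

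If $b^+$ exists, then $x'(p_r)\le x'(q)+1<y(b^+)$, and therefore $x'(p_r)<y(b^+)-1$. No $p_j$ is adjacent to $b$ or $b^+$, and consecutive vertices of the path are at distance at most 1. So all $p_j$ lie in $(y(b)+1,\,y(b^+)-1)$, where $y(b^+)=\infty$ if $b^+$ does not exist. No shared vertex is within distance 1 of a point of this interval. ∎

### 3.3 Reversals

We call the components of the graphs $H_i$ *clusters*. Every cluster contains a shared vertex, so the left-to-right order of the clusters of $H_i$ is known. By Proposition 1, each cluster has two *directions*, up to permuting twins. In this subsection, twins are twins in $H_i$.

A cluster is *bare* if it has no private vertex. Any other cluster is *rigid* if it contains two shared vertices from different blocks that are not twins, and *loose* otherwise. These notions and the description below adapt the loose components and reversible parts of [14].

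**Lemma 6.** *For each loose cluster $Z$ there is an island that contains all shared vertices of $Z$ and all shared neighbors of the private vertices of $Z$.*

*Proof.* Let $p\in Z$ be attached, and let $F,L$ be as above. Suppose that the block before $F$ lies in the same component as $F$. An end of that block is non-adjacent to $p$, but adjacent to a neighbor of $p$ in $F\cap R(p)$. These two shared vertices make $Z$ rigid.

So $F$ is the first block of its component, and likewise $L$ is the last block of its component. If $F\ne L$, these blocks are non-adjacent and $Z$ is again rigid. Hence $F=L$ is an island. A shared vertex of $Z$ outside $F$ would be non-adjacent to $F$, which would also make $Z$ rigid. ∎

A cluster is *linked* to a block $B$ if it contains the ends of $B$ and they are not twins. In this case the direction of the cluster in $x$ determines that of $B$, and conversely. If a cluster meets $B$ without being linked to it, then its vertices in $B$ are all twins, by Proposition 1.

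We can thus determine the directions in $x$ of all rigid clusters, then of all blocks linked to them, and then of all loose clusters linked to those blocks. We call the remaining blocks with at least two vertices *reversible*. Such a block is split by some vertex. The cluster of any vertex that splits it is linked to it, and is therefore loose. By Lemma 6, every reversible block is an island.

We introduce two kinds of Boolean variables.

- Each reversible island has an *island variable*. It gives the direction of the island and of all clusters linked to it.
- Each loose cluster that is not linked to its island has a *local variable*. It gives the direction of this cluster.

A cluster whose direction is given by a variable is *movable*. Each variable controls at most one cluster of each $H_i$. The whole classification takes linear time.

**Lemma 7.** *Every assignment of the variables yields, in linear time, an order $\prec$ of $S$ and fine enumerations $<_i$ of the $H_i$ that agree with $\prec$ on $R_i$. The shared neighbors of each private vertex are consecutive in $\prec$. One assignment, the* assignment of $x$*, yields the orders of $x$ up to permuting twins in the $H_i$.*

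*Proof.* Order bare clusters by $\prec$. Give all other clusters their directions, and sort the shared vertices within each class of twins by $\prec$. All claims hold for the directions that occur in $x$.

Changing a local variable reverses a cluster whose shared vertices are twins, and we can restore their order. Changing an island variable reverses an island $B$ and all clusters linked to it. In every other cluster it only permutes twins. The shared neighbors of a vertex that splits $B$ form a prefix or suffix of $B$, so they remain consecutive. Every other private vertex is adjacent to all of $B$ or to none of it. ∎

## 4 Sunflower Unit Interval Graphs

### 4.1 A Canonical Placement of the Shared Vertices

Let $G'$ be obtained from $G$ by deleting the private vertices of all loose clusters, and let $N=|V(G')|$. By Lemma 6, $G'$ is connected, and shared vertices have the same distances in $G'$ as in $G$. The vertices of a reversible island are twins in $G'$.

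Fix an assignment and run a breadth-first search in $G'$ from the $\prec$-first shared vertex. When a vertex is scanned, its undiscovered *shared* neighbors enter the queue first, in the order $\prec$. Its undiscovered private neighbors follow in a fixed order. Let $T$ be the search tree, with children in order of discovery, and let $\operatorname{post}(v)\in\{1,\dots,N\}$ be the postorder number of $v$. Define

$$y(v)=\operatorname{depth}(v)+\frac{\operatorname{post}(v)}N .$$

The values of $y$ increase in the order of discovery, and they are distinct modulo 1.

**Lemma 8.**

1. *The vertices of a reversible island receive consecutive multiples of $1/N$. Changing the assignment changes $T$ and $y$ only by permuting vertices within reversible islands.*
2. *For all shared vertices $u\prec v$ we have $d(u,v)-1<y(v)-y(u)<d(u,v)$.*

*Proof.* The vertices of a reversible island are twins in $G'$ and consecutive in $\prec$. They are therefore consecutive siblings in $T$, and all but the first are leaves. The only exception arises when the first is the root, in which case the others are its first children and are leaves. In both cases their values are consecutive multiples of $1/N$. Reversing the island is an automorphism of $G'$. This proves (1), and shows that it suffices to prove (2) for the assignment of $x$.

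Let $vw$ be an edge of $G'$. If $v$ has a parent $p$, then $p$ is the earliest discovered neighbor of $v$, so $y(v)<y(p)+1\le y(w)+1$. If $v$ is the root, then $y(v)<y(w)$. Summing along a shortest path gives the upper bound in (2).

For the lower bound we first show:

> $(*)$ If $w$ is discovered before a shared vertex $u$, then $x(w)\le x(u)$.

Suppose that $x(w)>x(u)$. By Observation 2, the tree path from the root to $w$ contains a vertex $p$ and its child $q$ with $p\in N[u]$ and $x(u)<x(q)$. Both are discovered before $u$. Since $p$ is adjacent to $u$ and $q$ is discovered while $p$ is scanned, $u$ is a later child of $p$. By our rule, $q$ is then shared and $q\prec u$. This contradicts $x(u)<x(q)$.

Now let $u\prec v$, and suppose that $y(v)\le y(u)+l$ for an integer $l\ge0$. Let $w$ be the $l$-th ancestor of $v$, or the root if $v$ has depth less than $l$. If $w$ is not the root, then either $w$ has smaller depth than $u$, or they have equal depth and $\operatorname{post}(v)\le\operatorname{post}(u)$. In all cases $w$ is discovered no later than $u$.

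By $(*)$ we have $x(w)\le x(u)<x(v)$. By Observation 2, some vertex other than $w$ on the tree path from $w$ to $v$ is adjacent to $u$. Hence $d(u,v)\le l$. Taking $l=d(u,v)-1$ proves the lower bound. ∎

In particular, $y$ increases along $\prec$ and represents $G[S]$.

Call an assignment *good* if every bar in any $(H_i,<_i)$ from a shared vertex $u$ to a shared vertex $v\neq u$ has fewer than $d(u,v)$ steps. This corresponds to the absence of relaxed conflicts in [14]. By Lemma 8, it is equivalent to require fewer than $y(v)-y(u)$ steps.

**Theorem 9.** *The assignment of $x$ is good. For every good assignment, the placement $y|_S$ extends to a simultaneous representation, which can be computed in linear time.*

*Proof.* Under the assignment of $x$, a bar with $l\ge1$ steps from $u$ to $v$ gives $l<x(v)-x(u)\le d(u,v)$. So this assignment is good.

Now fix a good assignment. By Lemma 5 it suffices to extend $y|_{R_i}$ to $H_i$ for each $i$. Write $<$ for $<_i$. A *bound* for a vertex $v$ of $H_i$ is a number of one of two forms:

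- $y(s)+l$, where a chain with $l\ge0$ steps leads from $s\in R_i$ to a vertex $w\ge v$;
- $y(s)-l$, where a bar with $l\ge0$ steps leads from a vertex $w\ge v$ to $s\in R_i$.

For $l=0$ the two forms coincide. Every cluster meets $R_i$, so each $v$ has a bound. Let $U(v)$ be the least one. The function $U$ is non-decreasing and has the following properties.

**(a)** *If $u<v$ are adjacent, then $U(v)\le U(u)+1$.* A chain ending at $w\ge u$ either has $w\ge v$ or can be extended by $v$, by (F). In a bar with $l\ge1$ that starts at $w\ge u$, the second vertex comes after $v$, so we can delete the first.

**(b)** *If $u<v$ are non-adjacent, then $U(u)\le U(v)-1$.* A bar starting at $w\ge v$ can be extended by $u$. In a chain with $l\ge1$ that ends at $w\ge v$, the last vertex but one comes after $u$, so we can delete the last.

**(c)** *If $u\in R_i$, then $U(u)=y(u)$.* The number $y(u)$ is a bound. Consider a chain with $l$ steps from $s$ to $w\ge u$. Either $u\le s$, or $d(s,u)\le l$ by (F). In both cases $y(u)\le y(s)+l$, by Lemma 8. In a bar with $l\ge1$ steps from $w\ge u$ to $s$, we may replace $w$ by $u$. Since the assignment is good, $y(u)<y(s)-l$.

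To compute $U$, let $s_v$ be the first vertex of $R_i$ with $s_v\ge v$. Let $v^-$ be the first neighbor of $v$, provided that it precedes $v$. Let $v^+$ be the first non-neighbor after $v$. By (F), the least bounds of the two forms satisfy

$$U_1(v)=\min\{y(s_v),\,U_1(v^-)+1\},\qquad U_2(v)=\min\{y(s_v),\,U_2(v^+)-1\},$$

where undefined terms are $\infty$. Two scans therefore give $U=\min(U_1,U_2)$.

It remains to make the inequalities for non-adjacent vertices strict. Let $p\in P_i$ and $s\in R_i$. The values of $y$ are distinct modulo 1. Hence $U(p)=y(s)+1$ requires a chain with one step from $s$ to some $w\ge p$, which is impossible if $s<p$ are non-adjacent. Likewise, $U(p)=y(s)-1$ requires a bar with one step from some $w\ge p$ to $s$, which is impossible if $p$ and $s$ are adjacent.

All values of $U$ are multiples of $1/N$. So by (a)–(c), the position $U'(p)=U(p)-\frac1{2N}$ is correct with respect to every $s\in R_i$, with slack at least $\frac1{2N}$.

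By Proposition 1, compute a representation $z$ of $G[P_i]$ with $z(v)-z(u)>1$ for all non-adjacent $u<v$. To do so, represent each component, reflect it if necessary, and place the components in order. We may take values in $\frac1n\mathbb Z$ of size $O(n)$. For $p\in P_i$ put

$$x'(p)=(1-\eta)\,U'(p)+\eta\, z(p),\qquad \eta=\frac1{\gamma n^2},$$

where the integer constant $\gamma$ is so large that $|x'(p)-U'(p)|<\frac1{2N}$. Then $x'(p)$ is still correct with respect to $R_i$. By (a), (b) and the choice of $z$, the map $x'$ represents $G[P_i]$. All positions have a common denominator that is polynomial in $n$, and the total time is linear by Lemma 4. ∎

### 4.2 Implications between Reversals

We next express goodness by clauses. A bar between two shared vertices of one cluster can occur only in a rigid or bare cluster. Such bars do not depend on the assignment. They satisfy the condition, because the assignment of $x$ is good. So only bars between different clusters matter.

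Let $Z_1,\dots,Z_r$ be the clusters of $H_i$ from left to right. Let $\alpha_j$ be the independence number of $Z_j$, and put $\sigma_j=\alpha_1+\dots+\alpha_j$. For a shared vertex $s$ of $Z_j$, let $\operatorname{left}(s)$ and $\operatorname{right}(s)$ be the largest numbers of steps of a bar in $Z_j$ that ends and starts at $s$, respectively. Greedy scans compute all these numbers in linear time. Put

$$\lambda(Z_j)=\min_s\,\bigl(y(s)-\operatorname{left}(s)\bigr)-\sigma_{j-1},\qquad \rho(Z_j)=\max_s\,\bigl(y(s)+\operatorname{right}(s)\bigr)+1-\sigma_j .$$

For $j<j'$, a longest bar from $u\in Z_j$ to $v\in Z_{j'}$ has $\operatorname{right}(u)+\operatorname{left}(v)+1+\sigma_{j'-1}-\sigma_j$ steps. Hence an assignment is good if and only if, in every $H_i$,

$$\rho(Z_j)<\lambda(Z_{j'})\qquad\text{for all }j<j'. \tag{1}$$

If a cluster is not movable, its two numbers do not depend on the assignment, by Lemma 8(1). If $Z_j$ is bare, its first vertex $s$ has $\operatorname{right}(s)=\alpha_j-1$. Therefore

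$$\lambda(Z_j)\le\rho(Z_j)\qquad\text{for bare }Z_j. \tag{2}$$

Now let $Z_j$ be movable, with island $K$. Let $y^-(K)$ and $y^+(K)$ be the least and greatest values of $y$ on $K$. Put $a=\max_s\operatorname{left}(s)$ and $b=\max_s\operatorname{right}(s)$. For such a cluster we use instead

$$\lambda(Z_j)=y^-(K)-a-\sigma_{j-1},\qquad \rho(Z_j)=y^+(K)+b+1-\sigma_j .$$

If $Z_j$ has a local variable, its shared vertices are twins and include both ends of $K$, so the numbers are unchanged. Otherwise $K$ is reversible, and we have only exchanged one value of $y$ on $K$ for another. By Lemma 8(1), no other value of $y$ lies between these modulo 1. So the outcome of every comparison in (1) is unchanged.

A shared vertex has at most two members of a maximum independent set of $Z_j$ in its closed neighborhood. Thus $a+b\ge\alpha_j-2$, which gives

$$\lambda(Z_j)\le\rho(Z_j)+1\qquad\text{for movable }Z_j. \tag{3}$$

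Reversing $Z_j$ exchanges $a$ and $b$. If $a=b$, the reversal does not affect (1). Otherwise the cluster has two *options*: a *low* one with numbers $\lambda^-,\rho^-$, and a *high* one with numbers $\lambda^+>\lambda^-$ and $\rho^+>\rho^-$.

A *run* is a left-to-right sequence of clusters of one $H_i$, each with two options. We call these clusters its *items*. For an item $C$ we write $\lambda_C=\lambda^-(C)$ and $\rho_C=\rho^+(C)$, and we let $K_{t(C)}$ be its island. We identify $C$ with the literal that says that $C$ is high. The *span* of a run is the interval of indices from the least to the greatest $t(C)$.

**Lemma 10.** *In linear time we can compute a set of unit clauses and a family of disjoint runs with the following properties.*

1. *An assignment is good if and only if it satisfies the unit clauses and all implications $C\Rightarrow D$, where $C$ precedes $D$ in a run and $\lambda_D<\rho_C$.*
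2. *If $C$ precedes $D$ in a run, then $\lambda_C<\lambda_D+1$ and $\rho_C<\rho_D+1$.*
3. *The spans of the runs have total length at most $m$.*

*Proof.* Fix $i$. Call a choice of options for the clusters of $H_i$ a *solution* if it satisfies (1). A solution exists by Theorem 9.

Scan the clusters from left to right. Choose the low option whenever its $\lambda$ exceeds every $\rho$ chosen so far, and choose the high option otherwise. By induction, the chosen values of $\rho$ are at most those of any solution. So the scan produces a solution, and wherever it chooses high, every solution does. The symmetric scan from the right produces a solution such that wherever it chooses low, every solution does.

If the two scans agree on a cluster with two options, we create the corresponding unit clause. The other clusters with two options become items. They are all low in the first solution and all high in the second.

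Consider two clusters of which at most one is an item. Every combination of their options that the unit clauses allow occurs in one of the two solutions, and so satisfies (1). For two items $C$ before $D$, the two solutions give

$$\rho^-(C)<\lambda^-(D)\qquad\text{and}\qquad\rho^+(C)<\lambda^+(D).$$

Together with (3), these inequalities prove the second claim. They also show that the only combination that can fail is $C$ high and $D$ low. It fails exactly if $\lambda_D<\rho_C$; the two numbers are distinct modulo 1.

If a bare cluster $Z$ lies between $C$ and $D$, then $\rho_C<\lambda(Z)\le\rho(Z)<\lambda_D$ by (2), so there is no implication. We therefore obtain the first claim by cutting the sequence of items into runs at the bare clusters.

Finally, we show that every $K_t$ with $t$ in the span of a run has a neighbor in $P_i$. Otherwise take the first $t$ for which this fails. Some $p\in P_i$ has a neighbor in $K_{t-1}$, and its last shared neighbor lies in $K_{t-1}$. So $R(p)$ meets $K_t$. This gives a bare cluster between two items of the run, a contradiction. The spans for one $i$ are disjoint, so each of their indices can be charged to a different edge incident with $P_i$. ∎

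### 4.3 Recognizing Simultaneous Unit Interval Graphs in Linear Time

We cannot afford to list the implications of Lemma 10. The next lemma lets us follow them without doing so. A set of items is *closed* if it contains $D$ whenever it contains some $C$ with $C\Rightarrow D$.

**Lemma 11** ($\star$). *After linear preprocessing, we can maintain a closed set $W$ of items, initially empty, under the following operation. Given an island variable and a value for it, add to $W$ the items on this variable that become true, take the closure, and report all added items. Any sequence of operations on distinct variables takes linear total time.*

**Lemma 12.** *A good assignment can be computed in linear time.*

*Proof.* Reflecting $x$ reverses all orders and leaves the graphs $H_i$ and the distances $d$ unchanged. Whether two clusters satisfy (1) depends only on their directions, on bars, and on $d$. So the reflected instance, with its own tree and placement, has the same runs in reverse order, with high and low exchanged. Its implications are the contrapositives of ours. We build the structure of Lemma 11 for both instances. The first propagates true items to the right, and the second propagates false items to the left.

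Whenever an island variable receives a value, we pass it to both structures. Each reported item prescribes a value for its own variable. Newly assigned island variables are queued and treated in the same way. A local variable belongs to only one item, whose consequences are already included in the closure that reported it. We stop with a *contradiction* if a variable receives both values. This procedure carries out unit propagation for all clauses of Lemma 10.

We first propagate the unit clauses. Then, as in [7], we repeatedly take an unassigned island variable and propagate its two values in lockstep, on two copies of the state. We keep the first trial that finishes without a contradiction. Using logs of the memory writes, we undo the other trial and bring its copy up to date.

After a successful propagation, every clause with an assigned variable is satisfied. The remaining clauses are a subset of the original ones, so they are satisfiable. Hence one of the two trials always succeeds. When all island variables are assigned, we make the remaining items false and set all other variables arbitrarily. This satisfies the remaining implications.

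The trials that we keep form a single sequence of operations on distinct variables. By Lemma 11 they take linear total time. Each discarded trial runs no longer than the corresponding kept one. ∎

**Theorem 13.** *Let $G_1,\dots,G_k$ be graphs in sunflower position, given by their union $(V,E)$ and its partition into shared and private vertices. In $O(|V|+|E|)$ time we can decide whether they have a simultaneous unit interval representation. If they do, we obtain one with endpoints in $\frac1{|V|}\mathbb Z$ within the same time.*

*Proof.* Apply the reductions of Section 2.2. Compute the graphs $H_i$ and the variables as in Section 3. Compute $T$ and $y$ for an arbitrary assignment, and find a good assignment by Lemmas 10 and 12. Theorem 9 then gives a representation. We move it to $\frac1{|V|}\mathbb Z$ as in Section 2.1 and check it as in Section 2.2.

Every step takes linear time and succeeds if a representation exists. If none exists, the algorithm rejects, at the latest in the final check. ∎

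## 5 Conclusion

Sunflower unit interval graphs can be recognized and represented in time linear in the size of their union, for any number of graphs. This answers the question of [14]. The proof also shows that no search over the positions of the shared vertices is needed. Up to reversing islands, one breadth-first search fixes them, and only the directions of loose clusters remain to be chosen.

**Future Work.** Lemma 11 uses word operations and constant-time queries on static trees and arrays. We do not know whether linear time can be achieved on a pointer machine. Our arguments also depend on every shared vertex belonging to every graph, so they do not cover a fixed number of graphs outside the sunflower case.

## A Proof of Lemma 11

Each run stores a threshold for every index of its span, and adding an item raises thresholds from left to right. Section A.1 shows how to jump to the next index at which something can happen. Section A.2 bounds the cost of raising the thresholds. Section A.3 shows how to find the starting points for many runs at once.

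### A.1 Levels and Segments

Fix $T$ and $y$ for an arbitrary assignment. Let $s_t$ be the vertex of $K_t$ with the least value of $y$. Let $L_t$ be the list of vertices of $T$ at the depth of $s_t$, from left to right, and put $w_t=|L_t|$. By Lemma 8, all vertices of $K_1,\dots,K_{t-1}$ have smaller depth than $s_t$. In particular $\sum_t w_t\le N$.

For $t\ge2$, call a number

- *$t$-old* if it is congruent modulo 1 to $y(u)$ for some $u\in K_1\cup\dots\cup K_{t-1}$;
- *$t$-new* if it is congruent modulo 1 to $y(s_{t'})$ for some $t'\ge t$.

No number is both. Integers are $t$-old, because the root has value 1. For an item $C$, the number $\rho_C$ is $t$-old if $t>t(C)$, and $\lambda_C\equiv y(s_{t(C)})\pmod 1$.

Every $s_{t'}$ with $t'\ge t$ lies in the subtree of some $u\in L_t$. This subtree is an interval in postorder and avoids $K_1,\dots,K_{t-1}$. Consequently:

> $(\dagger)$ Let $v$ be a descendant of $u\in L_t$. An open interval with $t$-old ends contains a number congruent to $y(v)$ if and only if it contains one congruent to $y(u)$.

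For $t$-old numbers $g$ and $\tau$, let $\operatorname{next}(t,g,\tau)$ be the least $t'\ge t$ such that the open interval $(g,\tau)$ contains a number congruent to $y(s_{t'})$. It is undefined if there is no such index, in particular if $\tau\le g$.

**Lemma 14.** *After $O(N)$ preprocessing, $\operatorname{next}$ can be evaluated in constant time.*

*Proof.* We use two standard results. After linear preprocessing, one can find in constant time the minimum of any range of an array [1], and the ancestor at any given distance in a rooted forest [2].

If $\tau-g\ge1$, the answer is $t$. If $0<\tau-g<1$, then $(g,\tau)$ corresponds modulo 1 to at most two ranges of postorder numbers. Label each $u\in L_t$ with the least $t'$ such that $s_{t'}$ lies in its subtree, or with $\infty$ if there is none. By $(\dagger)$, the answer is the least label in at most two ranges of $L_t$.

To find these ranges we need, for a vertex $v$ of smaller depth, the first vertex of $L_t$ that follows $v$ in postorder. In the Euler tour of $T$, link each entry to the next entry of greater depth. That depth is greater by exactly one. Starting at the last entry of $v$ and following $\operatorname{depth}(s_t)-\operatorname{depth}(v)$ links gives the required vertex, if it exists. This is an ancestor query in the forest of links. ∎

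We divide the indices $1,\dots,c$ into *segments*. The first segment starts at 1. If a segment starts at $t_0$, the next one starts at the least $t>t_0$ with $w_t\le t-t_0$. This has two consequences.

- **(S1)** If $t$ starts a segment other than the first, then $w_t$ is at most the length of the preceding segment.
- **(S2)** The lengths $h$ of the segments satisfy $\sum h^2\le2N$. Indeed, the numbers $w_t$ in a segment of length $h$ sum to at least $1+2+\dots+h$.

### A.2 Sweeping a Run

Fix a run, and let $I$ be its span without the first index. For $t\in I$ define

$$\beta(t)=\max_{t(C)<t}\lfloor\lambda_C\rfloor-1,\qquad \theta_W(t)=\max\bigl(\{\beta(t)\}\cup\{\rho_C: C\in W,\ t(C)<t\}\bigr),$$

where $C$ ranges over the items of the run. The function $\theta_W$ is non-decreasing, and $\theta_W(t)$ is $t$-old. By Lemma 10(2), every item $D$ with $t(D)\in I$ has $\lambda_D>\beta(t(D))$. So if $W$ is closed, then every such item $D\notin W$ has $\lambda_D>\theta_W(t(D))$.

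Let $C$ be the last item with $t(C)<t$. For every closed set $W$ we have

$$\theta_W(t)\in[\lambda_C-2,\ \lambda_C]\ \cup\ [\rho_C,\ \rho_C+1]. \tag{4}$$

To see this, note that $\beta(t)$ lies in the first interval by Lemma 10(2). If $C\notin W$, all earlier items $C'\in W$ have $\rho_{C'}<\lambda_C$. If $C\in W$, the largest $\rho_{C'}$ in the definition lies in the second interval, again by Lemma 10(2).

We store a function $g$ on $I$, initially $\beta$, with the following invariant.

> The value $g(t)$ equals $\theta_W(t)$ for the current set $W$ or for an earlier one. No $t$-new number lies in $(g(t),\theta_W(t))$.

In particular $g(t)\le\theta_W(t)$, and $g(t)$ satisfies (4). We store $g$ as a doubly linked list of *pieces*. These are the maximal intervals that lie within one segment and on which $g$ is constant.

To add an item $C\notin W$, we insert it, put $\tau=\rho_C$ and $t=t(C)+1$, and perform a *sweep*. The sweep repeats the following while $t\in I$.

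1. Let $e$ be the last index of the piece containing $t$, and let $t'=\operatorname{next}(t,g(t),\tau)$. If $t'$ is undefined, stop.
2. Set $g=\tau$ on $[t,\min(e,t')]$.
3. If $t'\le e$, *visit* $t'$: if there is an item $D\notin W$ at $t'$ with $\lambda_D<\tau$, insert $D$ and replace $\tau$ by $\max(\tau,\rho_D)$.
4. Continue with $t=\min(e,t')+1$.

Given the piece containing the first index of the sweep, each iteration takes constant time.

**Lemma 15.** *A sweep computes the closure and preserves the invariant. All sweeps of one run together perform $O(|I|)$ iterations.*

*Proof.* Let $W$ be the set before the sweep, and let $W'$ be the closure of $W\cup\{C\}$. We show by induction that, at the start of an iteration, the inserted items are exactly those of $W'\setminus W$ before $t$. The number $\tau$ is the largest of their values $\rho$, so $\theta_{W'}(t)=\max(\theta_W(t),\tau)$.

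Suppose that the sweep stops in step 1. Then every $t$-new number below $\tau$ is below $g(t)$, and hence below $\theta_W(t'')$ for all $t''\ge t$. So no further item is implied, and the invariant continues to hold at all $t''\ge t$.

Otherwise let $t''\in[t,\min(e,t')]$. Before step 2, the interval $(g(t''),\tau)$ contains a $t''$-new number. The invariant therefore gives $\tau>\theta_W(t'')$. If $t''<t'$ and $D\notin W$ is an item at $t''$, then $\lambda_D>g(t'')=g(t)$. The minimality of $t'$ now gives $\lambda_D>\tau$, so $D\notin W'$. Thus step 2 stores exactly $\theta_{W'}(t'')$, and step 3 makes the correct decision at $t'$. This proves correctness.

For the bound, note that $g$ only increases and that there are at most $|I|+1$ sweeps.

*Visits.* A visit to $t'$ raises $g(t')$ past a number congruent to $y(s_{t'})$. By (4), each index is visited $O(1)$ times.

*Raises at the start of a segment.* Let $t\in I$ start a segment. By $(\dagger)$, each raise of $g(t)$ passes a number congruent to $y(u)$ for some $u\in L_t$. By (4), there are $O(w_t)$ such raises. For the first such index in $I$, we bound the raises by the number of sweeps instead. For every later one, the preceding segment is contained in $I$. By (S1), there are $O(|I|)$ raises of this kind in total.

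*Other iterations.* An iteration that neither stops nor visits leaves $g(e)=\tau$ and continues at $e+1$. Unless the sweep ends there, the next iteration sets $g(e+1)=\tau$. This either is a raise at the start of a segment, or removes the boundary between two pieces. There are at most $|I|$ boundaries initially. New ones arise only at the start of a sweep and directly after a visited index. Hence there are $O(|I|)$ such iterations. ∎

### A.3 Locating Pieces

An operation on the variable of island $K_t$ starts at most one sweep in each run. All these sweeps start at the same index $t+1$, and no index is used in this way twice. A *part* is a non-empty intersection of the interval $I$ of a run with a segment.

**Lemma 16.** *We can support constant-time creation and deletion of pieces, together with the following query: given $t$, return the piece containing $t$ in every part that contains $t$. The preprocessing and any sequence of queries with distinct indices take linear total time.*

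*Proof.* Number the indices of each segment from 0. A *frame of order $j$* in the segment is an interval $[q2^j,(q+2)2^j)$ with integer $q\ge0$ that starts inside the segment. A part of length $r$ is contained in a frame of order $j=\lceil\log_2r\rceil$, and we assign it to one. This frame has length less than $4r$.

Consider the complete binary tree whose leaves are the indices of the frame. As in an interval tree, the part stores each of its pieces at the lowest node whose range contains the piece. This node is found in constant time from the highest bit in which the two ends of the piece differ, by table lookup. A piece stored at an inner node contains the two middle indices of that node. Since the pieces of a part are disjoint, each node stores at most one of them.

The piece containing $t$ is stored at one of three nodes:

- the leaf $t$;
- the lowest occupied ancestor that has $t$ in its left half;
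- the lowest occupied ancestor that has $t$ in its right half.

Indeed, suppose it is stored at an inner node that has $t$ in its left half. Then the piece contains all indices from $t$ to the middle of that node. It therefore contains the middle indices of every lower ancestor that has $t$ in its left half. So none of these ancestors is occupied. The other side is symmetric.

We group the parts assigned to a frame of order $j$ into *bundles* of $j+1$ parts, with at most one smaller bundle per frame. For each bundle and node we keep a word whose bits tell which parts occupy the node, together with pointers to the pieces. Creating or deleting a piece changes one bit and one pointer.

To answer a query for one bundle, walk from the leaf $t$ to the root. For each of the two sides, keep a mask of the parts for which no occupied ancestor has yet been found on that side. At each node, one bitwise operation identifies the new candidates. We extract each of them by table lookup and test whether it contains $t$. Each part has at most three candidates, so the walk takes $O(j+1)$ time.

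For each index we store the list of bundles whose frame contains it. The preprocessing and all queries then cost $O((j+1)2^j)$ per bundle of order $j$.

For a full bundle, this cost is proportional to the total length of its parts. These lengths sum to $O(m)$ by Lemma 10(3). In a segment of length $h$ there are $O(1+\log h)$ orders, and the frames of each order have total length $O(h)$. So the smaller bundles of this segment cost $O(h(1+\log h)^2)=O(h^2)$. By (S2), these costs sum to $O(N)$. ∎

*Proof of Lemma 11.* For an operation on the variable of $K_t$, we use Lemma 16 to locate the index $t+1$. We then sweep each run whose item at $t$ is on this variable, becomes true, and is not yet in $W$. A sweep changes only its own run, so the pieces located in the other runs remain valid. By Lemmas 14 and 15 and Lemma 10(3), all sweeps take linear total time. By Lemma 16, so does locating their starting points. ∎
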